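\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf\normalsize A SHORT CONSISTENCY PROOF FOR ROBUST STANDARD ERRORS IN REGRESSIONS WITH MANY COVARIATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the heteroskedasticity-robust covariance-matrix estimator that \cite{J} proposed for regressions in which the number of controls may be proportional to the sample size. We give a short and self-contained proof of its consistency. The estimator is a quadratic form in the outcomes, and one elementary variance inequality controls both this form and the regressor design. The argument does without one of the four original assumptions and yields a rate of convergence. Two examples show that the rate is attained and that the condition on the regressors cannot be dropped.
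\end{abstract}

\section{Introduction}

Robust standard errors in linear regression are usually obtained by replacing each error variance with a squared residual \citep{Eicker,White}. This fails when control variables are numerous. \cite{CJN} showed that the usual formula and its common refinements are, in general, inconsistent if the controls make up a non-vanishing fraction of the sample size. They also gave a correction that works when leverage stays below one half.

\cite{KSS} instead estimate each error variance by the product of the outcome and a leave-one-out residual. \cite{J} adapted this idea to the setting of \cite{CJN}, where regressors are random, observations may be dependent within small strata, and the regression may be slightly misspecified. His Theorem~1 establishes consistency in this setting while allowing leverage to exceed one half.

In this paper we prove that theorem from first principles. Our only tool is a bound on the variance of a polynomial of degree two, which takes one paragraph to derive. Applied to the regressors, it gives the two facts that we need about the design. Applied to the errors, it gives the variance of the whole estimator at once. There is no separate treatment of squared errors and cross products, or of terms within and between strata, outside that paragraph. The sampling behavior of the least-squares estimator plays no role either, as estimating the slopes only changes a projection by a matrix of fixed rank. As a result, the approximation conditions of \cite{CJN} are not used, and neither are any of their lemmas.

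Section~\ref{sec:main} sets out the model and states the result. Section~\ref{sec:lit} relates the argument to earlier work. Section~\ref{sec:ex} gives two examples, and Section~\ref{sec:con} concludes. The proof is in the Appendix and depends on Section~\ref{sec:main} only.

\section{Inference with many regressors}\label{sec:main}

\subsection{Framework}

We stack the $n$ observations and, for the most part, suppress dependence on $n$. The model is
$$
y=X\beta+W\gamma+u,
$$
where $X$ has a fixed number $r$ of columns and $W$ has $q_n$ columns. Their rows are $x_i'$ and $w_i'$. Put $M:=I_n-W(W'W)^{-1}W'$ and write $\hat v_i'$ for the $i$th row of $MX$. The least-squares slopes and residuals are
$$
\hat\beta:=(X'MX)^{-1}X'My,\qquad \hat u:=M(y-X\hat\beta).
$$
Throughout, $\norm{\cdot}$ is the Euclidean norm of a vector and the Frobenius norm of a matrix.

Let $\cW$ be a $\sigma$-field with respect to which $W$ is measurable, and let $\cF$ be generated by $\cW$ and $X$. Define
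$$
\mu:=\E(y\mid\cF),\qquad e:=\E(u\mid\cF),\qquad \varepsilon:=u-e,\qquad V:=X-\E(X\mid\cW),
$$
and $\sigma_i^2:=\E(\varepsilon_i^2\mid\cF)$. The rows of $V$ are $V_i'$. The four assumptions below are those of \cite{J}, with his numbering. The first three go back to \cite{CJN}.

\begin{assumption}[Sampling]\label{a1}
The sample splits into strata $N_1,\dots,N_{G_n}$ of size at most $L$, where $L$ does not depend on $n$. Given $\cW$, the $G_n$ families $\{(\varepsilon_i,V_i):i\in N_g\}$ are mutually independent. Moreover, $\E(\varepsilon_i\varepsilon_j\mid\cF)=0$ for $i\neq j$.
\end{assumption}

Next, let $\lambda_n$ be the smallest eigenvalue of $\E(V'MV\mid\cW)/n$.

\begin{assumption}[Design]\label{a2}
$\Pr(W'W\text{ is nonsingular})\to1$, $\limsup_n q_n/n<1$, and each of
$$
\max_i\E(\varepsilon_i^4\mid\cF),\qquad \max_i\sigma_i^{-2},\qquad \max_i\E(\norm{V_i}^4\mid\cW),\qquad \lambda_n^{-1}
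$$
is $O_p(1)$.
\end{assumption}

The remaining conditions involve the part of $\E(X\mid\cW)$ that is missed by the population projection on the controls,
$$
Q:=\E(X\mid\cW)-W\,\E(W'W)^{-1}\E(W'X),
$$
and the constants
$$
\varrho_n:=\frac{\E\norm{e}^2}{n},\qquad
\rho_n:=\frac{\E\norm{\E(e\mid\cW)}^2}{n},\qquad
\chi_n:=\frac{\E\norm{Q}^2}{n}.
$$

\begin{assumption}[Approximations]\label{a3}
$\chi_n$ is bounded, $\max_i\norm{\hat v_i}=o_p(\sqrt n)$, and $\varrho_n+n(\varrho_n-\rho_n)+n\chi_n\varrho_n\to0$.
\end{assumption}

\noindent
Assumption~\ref{a3} is among the conditions under which \cite{CJN} obtain asymptotic normality of $\hat\beta$. We record it because it is a hypothesis of the original theorem. Our proof makes no use of it.

\subsection{Variance estimation}

The conditional variance of $X'M\varepsilon$ and the estimator of \cite{J} are, respectively,
$$
\Sigma:=\sum_{i=1}^n\hat v_i\hat v_i'\,\sigma_i^2,
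\qquad
\acute\Sigma:=\sum_{i=1}^n\hat v_i\hat v_i'\,\frac{y_i\hat u_i}{M_{ii}}.
$$
Let $\bar\mu:=\max_i|\mu_i|$, and let $\tilde Q_i'$ be the $i$th row of $\tilde Q:=MQ$.\footnote{That is, $\tilde Q_i=\sum_jM_{ij}Q_j$. The defining display in the arXiv version of \cite{J} has $Q_i$ in place of $Q_j$ under the sum. This is a misprint: Section~\ref{sec:ex} shows that the theorem would be false if it were read literally.}

\begin{assumption}[Variance estimation]\label{a4}
$\min_iM_{ii}>0$ with probability tending to one,
$$
\max_iM_{ii}^{-1}=O_p(1),\qquad n\varrho_n=O(1),\qquad \sum_{i=1}^n\norm{\tilde Q_i}^4=O_p(n),
$$
and $\bar\mu=o_p(\sqrt n)$.
\end{assumption}

The following result contains Theorem~1 of \cite{J}, which asserts \eqref{eq:cons} under Assumptions~\ref{a1}--\ref{a4}.

\begin{theorem}[Consistency]\label{thm}
Under Assumptions~\ref{a1}, \ref{a2}, and \ref{a4},
\begin{equation}\label{eq:cons}
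\Sigma^{-1}\acute\Sigma\overset{p}{\to}I_r .
\end{equation}
More precisely, $\Sigma^{-1}\acute\Sigma-I_r=O_p\big((1+\bar\mu)/\sqrt n\big)$, and this bound holds with or without the condition on $\bar\mu$ in Assumption~\ref{a4}.
\end{theorem}

The proof starts from an exact representation. Let $P$ be the orthogonal projection on the column space of $MX$, and let $H:=M-P$. Then $H$ is the orthogonal projection that annihilates both $X$ and $W$, and $\hat u=Hy=H(e+\varepsilon)$. For a unit vector $c\in\mathbb{R}^r$ set
$$
d_i:=\frac{(c'\hat v_i)^2}{M_{ii}},\qquad d:=(d_1,\dots,d_n)',\qquad D:=\operatorname{diag}(d).
$$
Then
\begin{equation}\label{eq:quad}
c'\acute\Sigma c=y'DHy=(\mu+\varepsilon)'DH(e+\varepsilon).
\end{equation}
Given $\cF$, this is a polynomial of degree two in $\varepsilon$. Because a projection cannot increase length, its bias and standard deviation are both at most of order $\norm{d}(1+\bar\mu)$. What is left is to check that $\norm{d}$ is at most of order $\sqrt n$ and that $\Sigma$ is at least of order $n$.

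\section{Connections to the literature}\label{sec:lit}

\paragraph{Many-covariate asymptotics.}
The estimator, the assumptions, and statement \eqref{eq:cons} are due to \cite{J}. His proof is in a supplement that we have not seen. We therefore make no line-by-line comparison, and some of our individual bounds presumably have counterparts there. Bounds on the design of the kind obtained in Step~1 of the Appendix are familiar from \cite{CJN}. \cite{Ng} treats a leave-cluster-out estimator for correctly specified models, and he points out that the condition on $\tilde Q$ serves to bound the fourth moments of the $\hat v_i$. What we contribute is the reduction of the whole argument to one inequality, together with the rate and the removal of Assumption~\ref{a3}.

\paragraph{Leave-out estimation.}
Viewing a leave-out statistic as a quadratic form and computing its first two moments is the approach of \cite{KSS}. They work with fixed regressors, independent errors, $e=0$, and bounded $\bar\mu$. Their covariance-matrix estimator is $\acute\Sigma$ with $H_{ii}$ in place of $M_{ii}$, and our proof covers it under the assumptions of Theorem~\ref{thm}. Indeed, Step~1 gives $\max_i\norm{\hat v_i}^2=O_p(\sqrt n)$ and $\norm{(X'MX)^{-1}}=O_p(1/n)$. Hence $\max_iP_{ii}=o_p(1)$ and $\max_iH_{ii}^{-1}=O_p(1)$. Step~2 then applies with $d_i=(c'\hat v_i)^2/H_{ii}$, and the term in $P$ disappears from the bias.

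\paragraph{Moments of quadratic forms.}
We claim no novelty for Lemma~\ref{lem}. Inequalities of this type go back to \cite{Whittle} for independent variables. \cite{Yaskov} gives versions for weakly dependent variables and \cite{BVZ} for independent blocks. The orthogonality used in our derivation is that of \cite{Hoeffding}.

\section{Examples}\label{sec:ex}

Two simple designs illustrate the role of Assumption~\ref{a4}. In both, $r=1$, the only control is an intercept, $\cW$ is trivial, and
$$
y_i=\gamma+\varepsilon_i,\qquad x_i=Q_i+V_i .
$$
The $\varepsilon_i$ and $V_i$ are all independent standard normal, and the $Q_i$ are constants that sum to zero. Write $S_k:=\sum_i\hat v_i^k$, so that $\Sigma=S_2$. By \eqref{eq:quad}, and by \eqref{eq:bias} and \eqref{eq:var} applied with $\mu=e=0$,
$$
\acute\Sigma-\Sigma=\gamma\,d'H\varepsilon+O_p(\norm{d}).
$$
Given $X$, the leading term is normal with mean zero and variance
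$$
\gamma^2\norm{Hd}^2=\gamma^2\Big(\frac{n}{n-1}\Big)^2\Big(S_4-\frac{S_2^2}{n}-\frac{S_3^2}{S_2}\Big).
$$

\paragraph{Large intercept.}
Take $Q=0$ and $\gamma\to\infty$. Then $(S_2,S_3,S_4)/n\overset{p}{\to}(1,0,3)$, and so
$$
\frac{\sqrt n}{\gamma}\big(\Sigma^{-1}\acute\Sigma-1\big)\overset{d}{\to}N(0,2).
$$
The rate in Theorem~\ref{thm} is thus attained. The choice $\gamma=\sqrt n$ shows that $\bar\mu=o_p(\sqrt n)$ cannot be relaxed to $\bar\mu=O_p(\sqrt n)$.

\paragraph{Concentrated regressor.}
Take $\gamma=n^{1/4}$. Let $\lfloor\sqrt n\rfloor$ of the $Q_i$ equal $n^{1/4}$, as many equal $-n^{1/4}$, and the rest be zero. Then $S_2/n\overset{p}{\to}3$, $S_3=O_p(n)$, and $S_4/n^{3/2}\overset{p}{\to}2$, so that
$$
\Sigma^{-1}\acute\Sigma-1\overset{d}{\to}N(0,2/9).
$$
Assumptions~\ref{a1}--\ref{a4} all hold here except for the condition on $\tilde Q$, which therefore cannot be dropped. The rows of $M$ sum to zero, so $\sum_jM_{ij}Q_i=0$ and the misprinted form of that condition does hold. This confirms that $\tilde Q$ must be read as $MQ$.

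\section{Conclusion}\label{sec:con}

Consistency of the estimator of \cite{J} follows from one bias--variance calculation for a quadratic form. The inequality behind this calculation also supplies everything that is needed about the design. The relative error of the estimator is $O_p((1+\max_i|\mu_i|)/\sqrt n)$, and the approximation conditions that enter the limit theory for the slopes are not needed to estimate their variance.

\appendix

\section{Proof of Theorem \ref{thm}}

\begin{lemma}[Variance bound]\label{lem}
Let $\xi=(\xi_1,\dots,\xi_n)'$ have mean zero and be independent across strata of size at most $L$. Suppose that $\max_i\E\xi_i^4\le\kappa$, where $\kappa\ge1$. Then, for every constant vector $b$ and square matrix $B$,
$$
\var(b'\xi+\xi'B\xi)\le K\big(\norm{b}^2+\norm{B}^2\big),\qquad K:=2L^2\kappa .
$$
\end{lemma}

\begin{proof}
Each term $b_i\xi_i$ or $B_{ij}\xi_i\xi_j$ involves a set $S$ of one or two strata. Let $T_S$ be the sum of the terms whose set is $S$. For $S\ne S'$, the sums $T_S$ and $T_{S'}$ are uncorrelated. If both sets are singletons this follows from independence. Otherwise one of them, say $S$, has two elements and so contains a stratum $g\notin S'$. Then $T_S$ is linear in the variables of $g$ and has mean zero given the other strata, which determine $T_{S'}$. Now, $T_S$ has at most $2L^2$ terms, and every $\xi_i$ and $\xi_i\xi_j$ has second moment at most $\kappa$. By the Cauchy--Schwarz inequality, $\E T_S^2$ is at most $K$ times the sum of the squared coefficients in $T_S$. Summing over $S$ gives the result.
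\end{proof}

Fix a unit vector $c$. Lemma~\ref{lem} applies to $Vc$ given $\cW$. It also applies to $\varepsilon$ given $\cF$, because $\cF$ is generated by $\cW$ and $V$, and conditioning independent pairs on their second components leaves the first components independent. Let $K$ denote the larger of the two resulting constants. By Assumption~\ref{a2}, $K=O_p(1)$.

We use two routine facts. First, a nonnegative variable whose conditional mean is $O_p(1)$ is itself $O_p(1)$, by Markov's inequality. Second, as $r$ is fixed, polarization turns an order bound on $c'Ac$ for each fixed $c$ into the same bound on a symmetric $r\times r$ matrix $A$. We work on the $\cW$-measurable event that $W'W$ is nonsingular and $\min_iM_{ii}>0$, whose probability tends to one.

\paragraph{Step 1: The design.}
We show that
\begin{equation}\label{eq:design}
\norm{d}^2=O_p(n),\qquad \norm{\Sigma^{-1}}=O_p(1/n).
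\end{equation}
Since $MW=0$, we have $MX=\tilde Q+MV$. Put $a:=\tilde Qc$ and $\xi:=Vc$, and let $m_i$ be the $i$th column of $M$. Then $c'\hat v_i=a_i+m_i'\xi$, with $\norm{m_i}\le1$ and $\sum_ia_i^4=O_p(n)$.

Lemma~\ref{lem}, with $(b,B)=(m_i,0)$ and $(b,B)=(0,m_im_i')$, gives
$$
\E\big((m_i'\xi)^4\mid\cW\big)=\var(m_i'\xi\mid\cW)^2+\var\big((m_i'\xi)^2\mid\cW\big)\le K^2+K .
$$
Therefore $\sum_i(c'\hat v_i)^4\le8\sum_ia_i^4+8\sum_i(m_i'\xi)^4=O_p(n)$. As $\max_iM_{ii}^{-1}=O_p(1)$, this is the first claim.

Next, $Ma=a$ gives $c'X'MXc=\norm{a}^2+2a'\xi+\xi'M\xi$. By Lemma~\ref{lem} its variance given $\cW$ is at most $K(4\norm{a}^2+n)$. This is $O_p(n)$ because $\norm{a}^2\le n+\sum_ia_i^4$. Hence
$$
X'MX=\tilde Q'\tilde Q+\E(V'MV\mid\cW)+O_p(\sqrt n).
$$
As $\lambda_n^{-1}=O_p(1)$, the smallest eigenvalue of $X'MX$ is at least $n\lambda_n/2$ with probability tending to one. In particular, $\hat\beta$ is well defined on this $\cF$-measurable event. The second claim follows from $\Sigma\succeq(\min_i\sigma_i^2)\,X'MX$ and $\max_i\sigma_i^{-2}=O_p(1)$.

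\paragraph{Step 2: Bias and variance.}
Multiplying out \eqref{eq:quad},
$$
c'\acute\Sigma c=\mu'DHe+(HD\mu+DHe)'\varepsilon+\varepsilon'DH\varepsilon .
$$
Because $H$ is an orthogonal projection,
$$
\norm{HD\mu}\le\norm{d}\,\bar\mu,\qquad \norm{DHe}\le\norm{d}\,\norm{e},\qquad \norm{DH}\le\norm{d}.
$$
The errors are conditionally uncorrelated and $d_iM_{ii}=(c'\hat v_i)^2$, so
$$
\E(\varepsilon'DH\varepsilon\mid\cF)=\sum_id_i(M_{ii}-P_{ii})\sigma_i^2=c'\Sigma c-\sum_id_iP_{ii}\sigma_i^2 .
$$
The $P_{ii}$ are nonnegative and sum to $r$. The bias thus satisfies
\begin{equation}\label{eq:bias}
\big|\E(c'\acute\Sigma c\mid\cF)-c'\Sigma c\big|\le\norm{d}\,\big(\bar\mu\norm{e}+r\max_i\sigma_i^2\big),
\end{equation}
while Lemma~\ref{lem} gives
\begin{equation}\label{eq:var}
\var(c'\acute\Sigma c\mid\cF)\le K\norm{d}^2\big((\bar\mu+\norm{e})^2+1\big).
\end{equation}

Here $\norm{e}=O_p(1)$ because $\E\norm{e}^2=n\varrho_n=O(1)$, and $\max_i\sigma_i^2=O_p(1)$ by Assumption~\ref{a2}. By \eqref{eq:design}--\eqref{eq:var}, the conditional mean squared error of $c'\acute\Sigma c$ is $O_p(n(1+\bar\mu)^2)$. Since $\bar\mu$ is $\cF$-measurable, $\acute\Sigma-\Sigma=O_p(\sqrt n\,(1+\bar\mu))$. Using \eqref{eq:design} once more,
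$$
\Sigma^{-1}\acute\Sigma-I_r=\Sigma^{-1}(\acute\Sigma-\Sigma)=O_p\Big(\frac{1+\bar\mu}{\sqrt n}\Big).
$$
This is $o_p(1)$ when $\bar\mu=o_p(\sqrt n)$. \qed

\end{document}
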